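\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\pf{{\noindent{\bf Proof.\hspace{2mm}}}}
\def\qed{{\hspace{2mm}{\small $\diamondsuit$}}}

\begin{document}

\title{Cyclic And Solvable Finite Dehn Fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a cyclic filling slope and a finite solvable filling slope of a hyperbolic knot manifold are at distance at most one, unless the manifold is the figure-eight sister. In particular, every finite solvable surgery on a hyperbolic knot in $S^3$ is integral.
\end{abstract}

Throughout, $M$ is a {\it hyperbolic knot manifold}: a compact, connected, orientable $3$-manifold, bounded by one torus, whose interior carries a complete hyperbolic metric of finite volume. We write $M(\alpha)$ for the Dehn filling along a slope $\alpha$, and $\Delta(\alpha,\beta)$ for the minimal geometric intersection number of two slopes. A slope $\alpha$ is called {\it cyclic}, {\it finite} or {\it solvable} if $\pi_1(M(\alpha))$ has that property. A finite non-cyclic $3$-manifold group is a central extension of a dihedral group, $A_4$, $S_4$ or $A_5$, and the slope is accordingly called {\it dihedral}, {\it tetrahedral}, {\it octahedral} or {\it icosahedral}. Thus a finite slope is solvable exactly when it is not icosahedral. The following bounds are known, and each is attained.
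\begin{itemize}
\item $\Delta(\alpha,\beta)\leq 1$ when $\alpha$ and $\beta$ are cyclic \cite{CGLS}.
\item $\Delta(\alpha,\beta)\leq 1$ when $\alpha$ is finite and $M(\beta)$ is reducible \cite{BGZ}.
\item $\Delta(\alpha,\beta)\leq 2$ when $\alpha$ is finite and $\beta$ is cyclic \cite{BZ1}.
\item $\Delta(\alpha,\beta)\leq 3$ when $\alpha$ and $\beta$ are finite \cite{BZ2}.
\end{itemize}
We determine the manifolds which attain the third bound with $\alpha$ solvable.

\begin{thm}\label{main}
Let $M$ be a hyperbolic knot manifold, $\alpha$ a finite solvable slope and $\beta$ a cyclic slope. Then either $\Delta(\alpha,\beta)\leq 1$ or $M$ is the sister of the figure-eight knot exterior.
\end{thm}

The exception is needed. The sister manifold has three cyclic and two tetrahedral slopes, and no other finite slope, and each tetrahedral slope is at distance two from a cyclic one (see \cite{MP}). Solvability is also needed: on the $(-2,3,7)$ pretzel knot, the slope $19$ is cyclic and the slope $17$ is icosahedral \cite{BH}.

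By the third bound, a finite surgery on a hyperbolic knot in $S^3$ is integral or half-integral. Boyer and Zhang conjectured in \cite{BZ1} that it is always integral, and the question is still listed as open in the table of \cite{D2}. The closest earlier work is that of Li and Ni \cite{LN}, who used Heegaard Floer correction terms to reduce the possible half-integral slopes to a finite list; see also \cite{NZh}. Their list contains the tetrahedral slopes $45/2$ and $51/2$. These are realised by cables of the trefoil, and knot Floer homology therefore does not rule them out. Since the sister manifold has first homology $\Z\oplus\Z/5$, it is not the exterior of a knot in $S^3$. Theorem \ref{main} thus removes these slopes and settles the solvable case of the conjecture.

\begin{cor}\label{knots}
If a Dehn surgery on a hyperbolic knot in $S^3$ has finite solvable fundamental group, then it is integral. Its slope is also at distance at most one from every lens space surgery slope of the knot.
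\end{cor}

We do not prove the whole conjecture: the icosahedral case remains open. Section \ref{ico} records what our method gives there.

Our first step parallels one of Boyer, Gordon and Zhang \cite{BGZ}. Faced with a reducible slope at distance two from a finite one, they compare the few characters of the finite group with the Culler--Shalen seminorm of a curve of characters. The count forces a planar surface to have only four boundary components, after which the manifold can be written down. We make a similar count on the canonical curve. Here it forces a certain rational function to have degree one, after which the curve can be written down. Their argument ends with an involution, and ours ends with a volume computation. Quotients of trace functions were combined with volume by Dunfield \cite{D1} to study pairs of cyclic slopes, and the integration of the volume form by dilogarithms is a technique we take from \cite{BRD}.

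We begin with a reduction. Recall that a {\it boundary slope} is the slope of the boundary of an essential surface in $M$ with non-empty boundary.

\begin{lemma}\label{red}
Let $\alpha$ be finite and $\beta$ cyclic, with $\Delta(\alpha,\beta)\geq 2$. Then $\Delta(\alpha,\beta)=2$, the slope $\beta$ is finite, and neither slope is a boundary slope.
\end{lemma}

\pf The distance is $2$ by \cite{BZ1}. If $\pi_1(M(\beta))$ were infinite cyclic then $M(\beta)$ would be reducible, contrary to \cite{BGZ}.

The first Betti number of $M$ is $1$. So by Theorem 2.0.3 of \cite{CGLS}, a boundary slope $r$ satisfies one of the following: $M(r)$ is Haken; $M(r)$ is a non-trivial connected sum of two lens spaces; $M$ fibres with planar fibre of slope $r$; or some closed surface in $M$ is incompressible in $M(r')$ whenever $\Delta(r,r')>1$. In the first three cases $\pi_1(M(r))$ is infinite, and in the last $\pi_1(M(r'))$ is infinite. None of these is possible when $\{r,r'\}=\{\alpha,\beta\}$.
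\qed

\medskip
From now on $\alpha$ and $\beta$ are as in Lemma \ref{red}. We regard them as primitive elements of $H_1(\partial M)=\pi_1(\partial M)\subset\pi_1(M)$. They are congruent modulo $2$, so there is a basis $\gamma,\delta$ of $H_1(\partial M)$ with
$$\alpha=\gamma+\delta,\qquad \beta=\gamma-\delta .$$

Let $X(M)$ be the $PSL_2(\C)$-character variety of $M$. For $\sigma\in\pi_1(M)$ let $f_\sigma(\chi_\rho)=(\hbox{trace}\,\rho(\sigma))^2-4$. Let $X_0\subset X(M)$ be the component containing the character $\chi_0$ of a discrete faithful representation. It is a curve, it is the image of a curve $Y_0$ in the $SL_2(\C)$-character variety, and $f_\sigma$ is non-constant on it for each non-zero $\sigma\in H_1(\partial M)$ (Proposition 1.1.1 of \cite{CGLS}). Let $\tilde X_0$ be its smooth projective model. A point of $\tilde X_0$ is {\it ordinary} if it lies over a point of $X_0$, and {\it ideal} otherwise. Write $Z_x(f)$ for the order of zero of $f$ at $x$, which is $0$ if $f$ does not vanish there.

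We need three results of \cite{CGLS}. In them $\sigma$ and $\sigma'$ denote non-zero elements of $H_1(\partial M)$.
\begin{itemize}
\item[(A)] For each $x\in\tilde X_0$ there is a homomorphism $\phi_x:H_1(\partial M)\to\mathbb Q$ such that the order of pole of $f_\sigma$ at $x$ is $|\phi_x(\sigma)|$. If $\phi_x\neq 0$, a primitive class in its kernel is a boundary slope. (Lemma 1.4.1 and Proposition 1.3.9.)
\item[(B)] Suppose that $x$ is ordinary and $Z_x(f_\sigma)>Z_x(f_{\sigma'})$. Then the point of $X_0$ under $x$ is the character of a representation $\rho$ with non-cyclic image and $\rho(\sigma)=1$, which has a lift with character on $Y_0$. (Proposition 1.5.2.)
\item[(C)] Suppose that $x$ is ideal, $Z_x(f_\sigma)>Z_x(f_{\sigma'})$, and $\sigma$ is primitive and not a boundary slope. Then $M$ contains a closed surface which is incompressible in $M(\sigma)$. (Proposition 1.6.1.)
\end{itemize}
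These are proved there for the smooth projective model of $Y_0$. They pass to $\tilde X_0$ because, at a given point, the map between the two models multiplies the orders of all functions by the same positive integer.

As $\pi_1(M(\beta))$ is finite cyclic, (B) and (C) give
\begin{equation}\label{min}
Z_x(f_\beta)\leq Z_x(f_\sigma)\quad\hbox{for all $x\in\tilde X_0$ and all non-zero $\sigma\in H_1(\partial M)$.}
\end{equation}
The corresponding inequality for $\alpha$ fails on the set
$$J=\{x\in\tilde X_0 : Z_x(f_\alpha)>Z_x(f_\sigma)\hbox{ for some non-zero }\sigma\in H_1(\partial M)\}.$$
The next lemma is a form of the local analysis in \S\S 4--5 of \cite{BZ1}. We include a proof, since we need exact multiplicities.

\begin{lemma}\label{jump}
Each $x\in J$ lies over a smooth point of $X(M)$, which is the character of a representation of $\pi_1(M(\alpha))$ with image $A_4$, $S_4$ or $A_5$. Moreover $Z_x(f_\alpha)=2$, and none of $f_\beta,f_\gamma,f_\delta$ vanishes at $x$.
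\end{lemma}

\pf By (C), $x$ is ordinary. By (B), it lies over the character $\chi$ of a representation $\rho$ with $\rho(\alpha)=1$ and non-cyclic image $G$. The group $G$ is finite, so $\rho$ is irreducible. Since $G$ is not cyclic, $\rho(\beta)\neq 1$. Now $\rho(\gamma)=\rho(\delta)^{-1}$ and $\rho(\beta)=\rho(\delta)^{-2}$. Hence $\rho(\delta)$ has order at least $3$, and $f_\beta,f_\gamma,f_\delta$ are non-zero at $x$.

Let $\tilde\rho$ be a lift of $\rho$ whose character $\tilde\chi$ lies on $Y_0$. Let $\mathfrak t\subset sl_2(\C)$ be the line fixed by ${\rm Ad}\,\rho(\delta)$; it consists of semisimple elements. Consider a cocycle $u:\pi_1(M)\to sl_2(\C)$ for ${\rm Ad}\,\rho$. The value $u(\alpha)$ depends only on the class of $u$, and it lies in $\mathfrak t$ because $\alpha$ commutes with $\delta$. If $u(\alpha)=0$, then $u$ descends to the finite group $\pi_1(M(\alpha))$ and so is a coboundary. Thus $[u]\mapsto u(\alpha)$ embeds $H^1(M;{\rm Ad}\,\rho)$ in $\mathfrak t$.

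The Zariski tangent space of the $SL_2(\C)$-character variety at $\tilde\chi$ embeds in this cohomology group. So that variety is smooth and one-dimensional at $\tilde\chi$, and $Y_0$ is its only component through $\tilde\chi$. In a local parameter $t$ we have $\tilde\rho_t(\alpha)=\pm\exp(t\,u(\alpha)+O(t^2))$ with $0\neq u(\alpha)\in\mathfrak t$. Therefore $f_\alpha$ vanishes on $Y_0$ to order exactly $2$ at $\tilde\chi$.

Suppose that $G$ is dihedral. Since $\rho(\delta)$ has order at least $3$, it is a rotation. The action of $G$ on $\mathfrak t$ then defines a non-trivial homomorphism $\epsilon:\pi_1(M)\to\{\pm1\}$, which is trivial on $\pi_1(\partial M)$. By duality, the image of $H^1(M;\mathfrak t)$ in $H^1(\partial M;\mathfrak t)\cong\C^2$ has dimension $1$. Choose a cocycle $u$ with values in $\mathfrak t$ which is non-zero on $\pi_1(\partial M)$. The formula
$$\sigma\mapsto\exp(t\,u(\sigma))\,\tilde\rho(\sigma),\qquad t\in\C,$$
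defines a family of representations with non-constant characters. These characters are Zariski dense in $Y_0$. Each of them vanishes on every $\sigma$ with $\epsilon(\sigma)=-1$, so $f_\sigma\equiv-4$ on $X_0$ for such $\sigma$. This is impossible, since a discrete faithful representation of $\pi_1(M)$ has no element of order two in its image.

Hence $G$ is $A_4$, $S_4$ or $A_5$. These groups have trivial centraliser in $PSL_2(\C)$, so $\tilde\chi$ has trivial stabiliser in $H^1(M;\Z/2)$. The map from the $SL_2(\C)$-character variety to $X(M)$ is therefore a local isomorphism at $\tilde\chi$. Thus $\chi$ is a smooth point and $Z_x(f_\alpha)=2$.
\qed

\medskip
By smoothness, distinct points of $J$ lie over distinct characters. A representation as in Lemma \ref{jump} kills the centre of $\pi_1(M(\alpha))$. So it does not exist if $\alpha$ is cyclic or dihedral, and otherwise it induces an embedding of $A_4$, $S_4$ or $A_5$ in $PSL_2(\C)$, according to the type of $\alpha$. Up to conjugacy there is one such embedding of $A_4$, one of $S_4$, and two of $A_5$. Hence
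\begin{equation}\label{count}
|J|\leq\left\{\begin{array}{ll}
0 & \hbox{if $\alpha$ is cyclic or dihedral,}\\
1 & \hbox{if $\alpha$ is tetrahedral or octahedral,}\\
2 & \hbox{if $\alpha$ is icosahedral.}
\end{array}\right.
\end{equation}

The number $|J|$ only measures the difference between the degrees of $f_\alpha$ and $f_\beta$, and both of these degrees could be large. However, $|J|$ is itself the degree of a function. Define
$$h=\frac{f_\gamma}{f_\delta},\qquad g=\frac{f_\beta}{f_\delta}.$$

\begin{lemma}\label{degree}
The map $h:\tilde X_0\to\C P^1$ is non-constant and has degree $|J|$. Every zero or pole of $g$ is a zero or pole of $h$.
\end{lemma}

\pf Let $a$ and $b$ be the squares of the eigenvalues of $\rho(\gamma)$ and $\rho(\delta)$ on a common eigenvector. Then
\begin{equation}\label{eigen}
f_\gamma=\frac{(a-1)^2}{a},\quad f_\delta=\frac{(b-1)^2}{b},\quad
f_\alpha=\frac{(ab-1)^2}{ab},\quad f_\beta=\frac{(a-b)^2}{ab}.
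\end{equation}
It follows that $f_\alpha f_\beta=(f_\gamma-f_\delta)^2$ and $f_\alpha+f_\beta=f_\gamma f_\delta+2f_\gamma+2f_\delta$. So $f_\alpha/f_\delta$ and $g$ are the two roots of
\begin{equation}\label{quad}
t^2-(f_\gamma+2h+2)\,t+(h-1)^2 .
\end{equation}

Suppose first that $\phi_x\neq0$. By (A) and Lemma \ref{red},
$$\phi_x(\gamma)^2-\phi_x(\delta)^2=\phi_x(\alpha)\phi_x(\beta)\neq0 .$$
So one of $f_\gamma,f_\delta$ has a pole of strictly greater order than the other at $x$, and $h(x)$ is $0$ or $\infty$. Such a point $x$ exists because $f_\delta$ is non-constant. As neither $f_\gamma$ nor $f_\delta$ vanishes identically, $h$ is non-constant.

Now suppose that $h(x)\neq0,\infty$. Then $\phi_x=0$, so the coefficients of (\ref{quad}) are regular at $x$, and hence so are both of its roots. By (\ref{min}), $g(x)\neq0$. This proves the second assertion.

If in addition $x\notin J$, then $f_\alpha/f_\delta$ is also non-zero at $x$. The product of the roots is $(h-1)^2$, so $h(x)\neq1$. On the other hand, if $x\in J$, then Lemma \ref{jump} shows that $(h-1)^2=f_\alpha f_\beta/f_\delta^2$ vanishes to order exactly $2$ at $x$. Thus the zeros of $h-1$ are the points of $J$, and they are simple.
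\qed

\medskip
In particular $J$ is non-empty. By (\ref{count}), $\alpha$ is neither cyclic nor dihedral, and it remains to treat the other two solvable types.

\section{The proof of Theorem \ref{main} when $\alpha$ is tetrahedral or octahedral}\label{sol}

In this case $|J|=1$, and that is the only consequence of the type of $\alpha$ that we use. By Lemma \ref{degree}, $h$ identifies $\tilde X_0$ with $\C P^1$, and $g$ has no zeros or poles except at $h=0$ and $h=\infty$. Hence
\begin{equation}\label{binomial}
g=c\,h^n\quad\hbox{for some $c\in\C^*$ and $n\in\Z$.}
\end{equation}
We have no bound on $n$, but it will drop out of the calculation of the volume.

\begin{lemma}\label{conj}
The curve $X_0$ contains the complex conjugate $\bar\chi_0$ of $\chi_0$.
\end{lemma}

\pf The character under the point of $J$ is that of a representation with finite image, so it is fixed by complex conjugation. It therefore lies on both $X_0$ and the conjugate of $X_0$. It is a smooth point of $X(M)$ by Lemma \ref{jump}, so these two components coincide.
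\qed

\medskip
The functions $a$ and $b$ of (\ref{eigen}) lie in an extension of $\C(X_0)$ of degree at most two. Let $E\to\tilde X_0$ be the corresponding map of smooth projective curves, and let $E^\circ\subset E$ be the preimage of the set of ordinary points. Then $E^\circ$ is connected, it maps onto $X_0$, and $a$ and $b$ are holomorphic and nowhere zero on it. By (\ref{eigen}), the functions $a$, $b$ and $a/b$ are non-constant.

For non-zero meromorphic functions $F$ and $G$ on $E$, put
$$\eta(F,G)=\log|F|\;d\arg G-\log|G|\;d\arg F .$$
This $1$-form is defined off a finite set. It is antisymmetric, it takes products to sums in each variable, and it is unchanged when $F$ or $G$ is multiplied by $-1$. We use two standard facts.
\begin{itemize}
\item[(D)] The volume of a representation defines a continuous function $V:E^\circ\to\mathbb R$ with $dV=\frac12\eta(a,b)$, for a suitable orientation of $M$. It equals ${\rm vol}(M)$ over one of $\chi_0,\bar\chi_0$ and $-{\rm vol}(M)$ over the other. (See \S 4.5 of \cite{CCGLS} and \S 4 of \cite{D1}. The constant $\frac12$ is the one appropriate to squares of eigenvalues, as in \cite{NZa}.)
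\item[(E)] The Bloch--Wigner dilogarithm $D:\C P^1\to\mathbb R$ is continuous, vanishes at $0,1,\infty$, and satisfies $dD(z)=\eta(z,1-z)$. The maximum of $|D|$ is the volume $v_3$ of the regular ideal tetrahedron. (See \cite{Z}.)
\end{itemize}
Define a meromorphic function $z$ and a continuous function $\Phi$ on $E$ by
$$z=\frac{a-1}{b-1},\qquad \Phi=2D(z)+D(a)-D(b)-D(a/b).$$

\begin{lemma}\label{dilog}
$\eta(a,b)+\eta(h,g)=2\,d\Phi$.
\end{lemma}

\pf From (\ref{eigen}) we get $h=z^2b/a$ and $g=(1-z)^2/a$. Therefore
$$\eta(h,g)=4\eta(z,1-z)-2\eta(z,a)+2\eta(b/a,1-z)+\eta(a,b).$$
The first term is $4\,dD(z)$. For the second,
$$\eta(z,a)=\eta(1-a,a)-\eta(1-b,a)=-dD(a)+\eta(a,1-b).$$
For the third, write $1-z=-b\,(1-a/b)/(1-b)$. Then
\begin{align*}
\eta(b/a,1-z)&=\eta(b/a,b)+\eta(b/a,1-a/b)-\eta(b/a,1-b)\\
&=-\eta(a,b)-dD(a/b)-dD(b)+\eta(a,1-b).
\end{align*}
On substituting, the terms in $\eta(a,1-b)$ cancel, leaving
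$$\eta(h,g)=4\,dD(z)+2\,dD(a)-2\,dD(b)-2\,dD(a/b)-\eta(a,b).$$
This is the required identity.
\qed

\medskip
By (\ref{binomial}), $\eta(h,g)=-\log|c|\;d\arg h$. So (D) and Lemma \ref{dilog} give
$$d(V-\Phi)=\tfrac12\log|c|\;d\arg h$$
off a finite subset of $E^\circ$. Integrate this around a small loop in $E^\circ$ which encircles a zero of $h$ in $E$. The left side gives $0$, while the integral of $d\arg h$ is non-zero. Hence $|c|=1$, and $V-\Phi$ is constant on $E^\circ$.

By Lemma \ref{conj}, there are points $p,p'\in E^\circ$ lying over $\chi_0$ and $\bar\chi_0$. The peripheral subgroup is parabolic at these characters, so $a=b=1$ at $p$ and $p'$. Thus $\Phi=2D(z)$ at both points, and
$$2\,{\rm vol}(M)=|V(p)-V(p')|=|\Phi(p)-\Phi(p')|=2\,|D(z(p))-D(z(p'))|\leq4v_3 .$$

Cao and Meyerhoff \cite{CM} proved that the only orientable cusped hyperbolic $3$-manifolds of volume at most $2v_3$ are the figure-eight knot complement and its sister. The figure-eight knot has no non-trivial finite surgery \cite{Th}, whereas $M$ has two distinct finite slopes. So $M$ is the sister manifold, and Theorem \ref{main} is proved.
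\qed

\section{The icosahedral case}\label{ico}

When $\alpha$ is icosahedral, the same argument restricts the canonical curve but does not determine $M$.

\begin{prop}\label{icoprop}
Let $M$ be a hyperbolic knot manifold with an icosahedral slope $\alpha$ at distance two from a cyclic slope $\beta$. Then both irreducible $PSL_2(\C)$-characters of $\pi_1(M(\alpha))$ lie on $X_0$, and $h$ has degree two. In particular $\tilde X_0$ is rational, elliptic or hyperelliptic. Moreover
$$g^2-S(h)\,g+c\,h^n=0$$
for some Laurent polynomial $S$, some $c\in\C^*$ and some $n\in\Z$.
\end{prop}

\pf By (\ref{count}) and Lemma \ref{degree}, $|J|$ is $1$ or $2$. If it were $1$, Section \ref{sol} would show that $M$ is the sister manifold, which has no icosahedral slope. So $|J|=2$, and the first assertions follow from Lemmas \ref{jump} and \ref{degree}.

By Lemma \ref{degree}, $g$ is regular and non-zero wherever $h\neq0,\infty$. Its trace from $\C(X_0)$ to $\C(h)$ is therefore a Laurent polynomial in $h$, and its norm is a non-zero monomial. This gives the equation.
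\qed

\medskip
Lemma \ref{dilog} still holds in this case. However, $\eta(h,g)$ need not vanish on a curve of this form, and we have not been able to bound its contribution to the volume. What remains of the conjecture of Boyer and Zhang is to exclude the icosahedral slopes in the list of Li and Ni. By Proposition \ref{icoprop}, a hyperbolic knot realising one of them would have a canonical curve of gonality at most two.

\end{document}
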